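# Sparse and Near-Optimal Predictions from Any Sign-Symmetric Bayesian Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian predictive models are often dense, yet a few variables routinely predict almost as well as the full model. We show that this must happen whenever the data carry little information relative to the number of variables. Suppose the prior is unchanged by flipping the signs of coefficients, and let KL be the Kullback–Leibler divergence between posterior and prior. Then the posterior has a *sparse surrogate*: a random vector with the same mean, no larger covariance, and at most $2\,\mathrm{KL}$ nonzero entries on average. The likelihood, the data and the design are arbitrary, and the constant 2 is sharp. It follows that, for every target design and $0<\eta\le1$, some linear action with at most $12\,\mathrm{KL}/\eta$ variables has posterior expected loss within a factor $1+\eta$ of the optimum. This order cannot be improved. For Gaussian regression with the horseshoe and related priors, the effective number of parameters can replace KL. For ridge regression, that number also gives a matching lower bound on every design. Lastly, we prove a version of the *bet on sparsity* principle for arbitrarily correlated designs: up to an additive constant, the posterior risk under these shrinkage priors is never less than one third of the risk of the best subset of variables.

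## 1 Introduction

Bayesian decision analysis separates the modeling of data from the reporting of a prediction. The analyst first builds a model rich enough to be believed, and then extracts a simple action whose expected loss is nearly minimal. When simplicity means using few variables, this program dates to Lindley (1968). It underlies decoupled shrinkage and selection (Hahn and Carvalho, 2015), projection predictive inference (Piironen et al., 2020), and the parametrized actions of Kowal (2022). It works well in practice: Kowal finds that about ten covariates give near-optimal predictions for several functionals of physical activity, an instance of the Rashomon effect (Breiman, 2001). But nothing in these methods guarantees that a small near-optimal action exists, and the posteriors themselves are often dense (Giannone et al., 2021).

We ask how many variables a near-optimal action needs. The answer is governed by how much the posterior has learned about the *signs* of the coefficients. For any distribution on the coefficients, we construct a random vector with the same mean and no larger covariance, whose expected number of nonzero entries is at most twice this sign information. Under the usual shrinkage priors, the sign information is at most the divergence between posterior and prior. One construction serves every quadratic prediction task at once. It requires no sparse truth, no restricted eigenvalue condition, and no correctly specified likelihood.

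The same approach gives a literal meaning to the effective number of parameters: up to a constant, that many variables suffice for prediction at any design points. It also addresses the advice of Hastie et al. (2009) to bet on sparsity, on the grounds that no method succeeds in dense problems. For orthogonal designs this advice is supported by Donoho (1993). For correlated designs it is less clear, since shrinkage can pool many weak variables. We prove it for every design, relative to large classes of Bayesian models, and show by example that a restriction of this kind is needed.

Several literatures bear on these questions. If the posterior is already sparse, an average of posterior draws is a sparse near-optimal action, by Maurey's argument (Pisier, 1981). For a fixed Gaussian prior, column sampling approximates ridge regression at a cost set by the effective dimension (Bach, 2013; Alaoui and Mahoney, 2015). The determinantal identities of Dereziński et al. (2020) and Mutný et al. (2020) make this precise, and Section 3 builds on them. Semenova et al. (2022) obtain simple models when the set of near-optimal models is assumed to be large, and Fox et al. (2026) show how noise moves sparse models into that set. Plummer (2026) studies local approximation by arbitrary subspaces under an information budget, and Vaintrob and Hänni (2026) use entropy bounds to study width in mean-field neural networks. Our algorithm combines the error correction used in network pruning (Hassibi and Stork, 1993; Frantar and Alistarh, 2023) with unbiased random sparsification (Wangni et al., 2018; Wang and Li, 2026). Its analysis shares an entropy step with Impagliazzo et al. (2014). To our knowledge, no earlier result bounds the size of a near-optimal action for general dense priors and arbitrary likelihoods.

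Section 2 states the main theorem and gives the algorithm. Section 3 treats the effective number of parameters, and Section 4 the bet on sparsity. Section 5 establishes sharpness, and Section 6 concludes. All proofs are in the Appendix.

## 2 Sparse point prediction

Let $\beta=(\beta_1,\ldots,\beta_p)$ be the coefficients of a Bayesian model. In this section each $\beta_j$ may be a vector, and $\|\beta\|_0$ counts the nonzero $\beta_j$. Let $Q$ be a distribution for $\beta$ with finite second moments, mean $m$ and covariance $C$. Usually $Q$ is the posterior, but it may be any approximation to it. Logarithms are natural, and $\preceq$ is the positive semidefinite order.

A prediction task is described by a *target matrix* $T$, so that a future response $\tilde y$ has conditional mean $T\beta$. The rows of $T$ may be new design points, a subpopulation, or linear contrasts. The posterior predictive expected loss of an action $\delta$ is

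$$
\mathbb E\|\tilde y-T\delta\|^2=\mathbb E\|\tilde y-T\beta\|^2+V_T+\|T(\delta-m)\|^2,\qquad V_T:=\operatorname{tr}(TCT'). \tag{1}
$$

The first term is noise, the second is posterior uncertainty, and the third is the price of departing from the Bayes action $m$.

**Definition 1.** An action $\delta$ is *$\eta$-acceptable* for $T$ if $\|T(\delta-m)\|^2\le\eta V_T$. Let $k_\eta(Q)$ be the smallest $k$ such that every $T$ has an $\eta$-acceptable action with $\|\delta\|_0\le k$.

An acceptable action is within a factor $1+\eta$ of the optimal loss even after the noise term is removed from (1). When noise dominates, $\eta=1$ already means a small percent increase in predictive loss.

**Definition 2.** A *surrogate* for $Q$ is a random vector $\delta$ with $\mathbb E\delta=m$ and $\operatorname{Cov}(\delta)\preceq C$. Let $s(Q)$ be the minimum of $\mathbb E\|\delta\|_0$ over all surrogates.

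The minimum is attained, by Lemma 2 below.

### 2.1 Sparsity from information

A prior $\pi$ is *sign-symmetric* if it is invariant under $\beta_j\mapsto-\beta_j$ for each $j$ separately. Independence is not required. The class includes the ridge, Bayesian lasso and horseshoe priors, as well as spike-and-slab priors with symmetric slabs, under any hierarchy on the scales.

Write $\beta_j=\epsilon_ja_j$, where $\epsilon_j$ is the sign of the first nonzero entry of $\beta_j$. If $\beta_j=0$, let $\epsilon_j$ be an independent fair sign. The *sign information* of $Q$ is

$$
\mathcal I(Q):=p\log2-H(\epsilon\mid a),
$$

where $H$ is conditional Shannon entropy under $Q$.

**Theorem 1.** *For every $Q$ with finite second moments and every sign-symmetric $\pi$,*

$$
s(Q)\le2\,\mathcal I(Q)\le2\,\mathrm{KL}(Q\,\|\,\pi).
$$

**Corollary 1.** *The average $\bar\delta$ of $N$ independent optimal surrogates satisfies*

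$$
\mathbb E\|\bar\delta\|_0\le Ns(Q),\qquad \mathbb E\|T(\bar\delta-m)\|^2\le V_T/N\quad\text{for all }T.
$$

*Moreover, for $0<\eta\le1$,*

$$
k_\eta(Q)\le2\lceil2/\eta\rceil\,s(Q)\le12\,\mathcal I(Q)/\eta. \tag{2}
$$

Neither the number of variables nor the conditioning of the design appears in (2). The bound holds for each dataset, and the target design need not resemble the observed one. In particular, a dense posterior is no obstacle to sparse prediction. If $Q$ has no exact zeros but spreads its information thinly over many coefficients, then for every quadratic loss it is matched by a mixture of models that are small on average.

*Remark.* An acceptable action lies on the $\ell_0$-penalized path in the framework of Kowal (2022). Suppose $V_T$ and $s(Q)$ are positive, and take $N=\lceil2/\eta\rceil$ and $\lambda=V_T/\{N^2s(Q)\}$. By Corollary 1, the minimum of $\|T(\delta-m)\|^2+\lambda\|\delta\|_0$ is at most $2V_T/N$. So every minimizer is $\eta$-acceptable and obeys the size bound in (2).

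The following examples assume a sign-symmetric prior.

**Example 1 (Classification).** For $n$ binary responses the likelihood is at most one, so $\mathrm{KL}(Q\|\pi)\le-\log p(y)$. Averaged over data from the model, $s(Q)$ is therefore at most $2n\log2$, whatever $p$ is. Under the logit link, cross-entropy loss has second derivative at most $1/4$. By Taylor's theorem, replacing $x'm$ by $x'\bar\delta$ raises the expected loss at any $x$ by at most $x'Cx/(8N)$.

**Example 2 (Functionals of curves).** Let $\tilde y_i=\sum_j\tilde x_{ij}\beta_j+e_i$, where each $\beta_j$ is a discretized curve and the errors have a common predictive law. Let $T$ stack the mean curves, and let $\delta$ be $\eta$-acceptable. For a 1-Lipschitz functional $h$, such as the maximum, put $g_h(x)=\mathbb E\,h(\sum_jx_j\delta_j+e_1)$. Jensen's inequality gives

$$
\sum_i\{\mathbb E\,h(\tilde y_i)-g_h(\tilde x_i)\}^2\le\mathbb E\|T(\beta-\delta)\|^2\le(1+\eta)V_T.
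$$

The left side is the excess loss of $g_h$ over the Bayes prediction of $h$. Thus one subset, of the size given in (2), serves all such functionals.

**Example 3 (Trees and networks).** Let the regression function be a sum of $p$ trees or hidden units, with symmetric priors on the leaf values or output weights. Take $\beta_j$ to be the values of the $j$th term at the target points. The surrogate constructed for Theorem 1 only deletes and rescales the terms of one posterior draw. The proof of (2) then gives an $\eta$-acceptable predictor with at most $12\,\mathrm{KL}(Q\|\pi)/\eta$ terms, however large the original ensemble.

### 2.2 A fast construction

From now on the coefficients are scalars. The basic step visits them in order, rounds each to zero or to a larger value, and passes the rounding error to the remaining coefficients.

**Algorithm 1.** Given $m$ and $C$, factor $C=B\operatorname{diag}(v_1,\ldots,v_p)B'$ with $B$ unit lower triangular. For $j=1,\ldots,p$:

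1. Compute $c_j=m_j+\sum_{i<j}B_{ji}(\delta_i-c_i)$.
2. If $c_j=0$, set $\delta_j=0$. Otherwise set $\delta_j=(c_j^2+v_j)/c_j$ with probability $c_j^2/(c_j^2+v_j)$, and $\delta_j=0$ with the remaining probability.

**Lemma 1.** *Suppose $M_j:=m_j^2+C_{jj}>0$ for all $j$. The output of Algorithm 1 is a surrogate, and $\mathbb P(\delta_j\ne0)\le1-v_j/M_j$.*

Theorem 1 applies this algorithm to the signs, conditionally on the magnitudes. For Gaussian scale mixtures, we may condition on the scales instead.

**Corollary 2.** *Suppose that a priori $\beta\mid\phi\sim N(0,D_\phi)$, with $D_\phi$ diagonal and positive definite. The likelihood is arbitrary. Draw $\phi$ from its posterior, and run Algorithm 1 on the posterior mean and covariance of $\beta$ given $\phi$. The output is a surrogate for $Q$. Its expected size is at most twice the divergence between the joint posterior and joint prior of $(\beta,\phi)$.*

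With a Gaussian likelihood, and the noise variance included in $\phi$, these moments have closed forms. Each surrogate draw then costs one posterior draw of $\phi$ and $O(p^3)$ operations, with no search over subsets.

## 3 The effective number of parameters

The quantity $s(Q)$ has an exact dual description in terms of best subset selection.

**Lemma 2.** *The minimum defining $s(Q)$ is attained. Moreover, $s(Q)\le t$ if and only if*

$$
\min_\delta\{\|z-T\delta\|^2+\|\delta\|_0\}\le\mathbb E_Q\|z-T\beta\|^2+t\quad\text{for all matrices }T\text{ and vectors }z. \tag{3}
$$

**Lemma 3.** *Let $D$ be diagonal and positive definite, and let $D^{-1/2}\beta$ have mean $b$ and covariance $\Gamma$ under $Q$. Then (3) holds with $t=\|b\|^2+\operatorname{tr}\{(I-\Gamma^{1/2})^2\}$.*

By the inequality of Gelbrich (1990), it follows that $s(Q)$ is at most the squared 2-Wasserstein distance from $Q$ to any distribution with mean zero and identity covariance.

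Now consider the regression model

$$
y\mid\beta,\phi\sim N(X\beta,\sigma^2I_n),\qquad\beta\mid\phi\sim N(0,D), \tag{4}
$$

where $D$ is diagonal and $\phi=(\sigma,D)$ has a proper prior. We assume that the posterior $Q$ is proper. The effective number of parameters and its posterior mean are

$$
p_\phi:=\operatorname{tr}\{XDX'(\sigma^2I+XDX')^{-1}\}\le\min(n,p),\qquad\bar p:=\mathbb E(p_\phi\mid y).
$$

For orthogonal designs, $p_\phi$ is the effective number of nonzero coefficients of Piironen and Vehtari (2017). For results that hold at every dataset, we need the global scale to have a polynomial tail.

**Condition $(\mathrm H_\nu)$.** $D=\tau^2\Lambda$, and given $(\sigma,\Lambda)$, the scale $\tau$ has a density $f$ for which $\tau^{1+\nu}f(\tau)$ is nondecreasing on $(0,\infty)$.

The local scales $\Lambda$ are unrestricted. A half-Cauchy $\tau$, as in the horseshoe (Carvalho et al., 2010), gives $\nu=1$. An inverse gamma prior on $\tau^2$ with shape $\alpha$ gives $\nu=2\alpha$.

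**Theorem 2.** *In model (4), let $X$ be arbitrary and assume that $Q$ has finite second moments.*

*(a) Under $(\mathrm H_\nu)$, for every $y$,*
$$s(Q)\le2\bar p+\nu.$$

*(b) For any prior on $\phi$, averaging over $y$ from the model gives $\mathbb E\,s(Q)\le2\,\mathbb E\,p_\phi$.*

*(c) If $\phi$ is fixed, as in ridge regression, averaging over $y$ from the model gives*
$$p_\phi/32-1\le\mathbb E\,k_1(Q)\le8p_\phi.$$

For the horseshoe, parts of the argument can be read directly from posterior output: by (a) and (2), every target design has a 1-acceptable action with at most $8\bar p+4$ variables. This holds whether or not the data came from the model. Part (c) shows that the effective number of parameters is the right measure for ridge regression. On every design it is, up to constants, the number of variables required by the hardest target.

## 4 The bet on sparsity

We now compare methods by their accuracy for a true mean vector $\mu\in\mathbb R^n$, which need not lie in the span of $X$. Let $\sigma$ be known, and define

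$$
R(\mu):=\min_\delta\{\|\mu-X\delta\|^2+\sigma^2\|\delta\|_0\}.
$$

This is the risk of least squares on the best subset of variables, chosen by an oracle (Foster and George, 1994). A problem is dense when $R(\mu)$ is large.

**Theorem 3.** *Let $X$ be arbitrary.*

*(a) In model (4) under $(\mathrm H_\nu)$, for every $y$ and every $\mu$,*
$$R(\mu)\le3\,\mathbb E(\|X\beta-\mu\|^2\mid y)+\nu\sigma^2.$$

*(b) If $(\beta,y)$ is drawn from model (4), with any prior on $D$, then every estimator $\hat\mu(y)$ satisfies*
$$\mathbb E\,R(X\beta)\le2\,\mathbb E\|\hat\mu-X\beta\|^2.$$

*(c) For every $\mu$, with the infimum taken over all sign-symmetric priors,*
$$R(\mu)\le\inf_\pi\Big[-2\sigma^2\log\int e^{-\|\mu-X\beta\|^2/(2\sigma^2)}\,d\pi(\beta)\Big]\le(2\log2)\,R(\mu).$$

Part (a) is a lower bound on posterior risk that holds for all data: these posteriors can have small risk only at means that few variables approximate well. Part (b) extends the comparison to every estimator, on average over the prior. Part (c) concerns the prior mass condition of Ghosal et al. (2000). If a sign-symmetric prior puts mass $e^{-r}$ on $\{\|X\beta-\mu\|^2\le\sigma^2r\}$, then $R(\mu)\le3\sigma^2r$. So this condition can certify a fast rate only at a mean that is nearly sparse.

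Taking $\mu=y$ in (c) bounds the marginal likelihood of every sign-symmetric prior by $\max_Se^{-|S|/2}\hat L_S$, where $\hat L_S$ is the maximized likelihood of subset $S$. This is an analogue, for correlated regression, of the bounds of Berger and Sellke (1987).

**Corollary 3.** *There is an average $\hat\mu$ of subset least squares fits, defined from $(X,\sigma,y)$ alone, with the following properties. For every $\mu$, every prior satisfying $(\mathrm H_\nu)$, and $y\sim N(\mu,\sigma^2I)$,*

$$
\mathbb E_\mu\|\hat\mu-\mu\|^2\le(1+4\log p)\big\{3\,\mathbb E_\mu\mathbb E(\|X\beta-\mu\|^2\mid y)+\nu\sigma^2\big\}+4\sigma^2.
$$

*Under every prior of the form (4), its Bayes risk is at most $2+8\log p$ times the optimal Bayes risk, plus $4\sigma^2$.*

## 5 Sharpness

The bounds above cannot be improved in the following respects.

**Proposition 1.**

*(a) The constant 2 in Theorem 1 cannot be reduced.*

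*(b) For every $p$ and $0<\eta\le1/4$, some posterior under a sign-symmetric prior has $k_\eta(Q)\ge p/2\ge\mathcal I(Q)/(4\eta)$.*

*(c) Sign symmetry cannot be replaced by symmetric marginals and pairwise independence. When $p$ is a power of two, some such prior admits a $Q$ with $\mathrm{KL}(Q\|\pi)=\log(2p)$ and $s(Q)=k_\eta(Q)=p$.*

*(d) Fourth moments cannot also be matched. If $Q$ is a nondegenerate Gaussian, any $\delta$ with the same second and fourth marginal moments has $\mathbb E\|\delta\|_0\ge p/3$.*

*(e) Theorem 3(a) fails without $(\mathrm H_\nu)$. For $p\ge16$ and $\sigma=1$, there are $X$ and $\mu$ with $R(\mu)\ge\sqrt p$ for which the prior $N(0,I)$ has $\mathbb E_\mu\mathbb E(\|X\beta-\mu\|^2\mid y)\le5$.*

The example in (e) is a factor model in which all coefficients share one sign and the prior scale is fixed. In that setting a dense method beats every subset by a polynomial factor.

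## 6 Discussion

Under a sign-symmetric prior, the number of variables needed for near-optimal prediction is bounded by the information gained from the data. This explains why sparse decision analysis can succeed with a dense reference model, and it shows that Bayesian evidence against a sparse truth is compatible with accurate sparse prediction.

The results have limits. Acceptability is defined here by posterior expected loss, whereas Kowal (2022) uses the predictive probability of a cross-validated loss, which we have not analyzed. The bounds are attained on the $\ell_0$ path, and we make no such claim for the lasso path. The general construction for Theorem 1 needs conditional moments of the signs, which may be costly outside the setting of Corollary 2. The surrogate in Theorem 2 is obtained by duality and is not explicit. Theorem 3(a) concerns the risk of the whole posterior, which can exceed the risk of its mean.

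For nonlinear models, Example 3 bounds the number of additive terms. It remains open which models with high-order interactions admit a comparable bound on the number of covariates.

## Appendix: Proofs

**Proof of Lemma 1.** Put $e_j=\delta_j-c_j$. Given the earlier steps, $e_j$ has mean zero. Its conditional variance is $v_j$ if $c_j\ne0$, and zero otherwise. Hence the $e_j$ are uncorrelated, with $\mathbb Ee_j^2\le v_j$. Since $\delta=m+Be$, we have $\mathbb E\delta=m$ and $\operatorname{Cov}(\delta)\preceq C$. Also

$$
\mathbb Ec_j^2\le m_j^2+\sum_{i<j}B_{ji}^2v_i=M_j-v_j.
$$

If $v_j=0$, the probability bound is trivial. Otherwise $x\mapsto x/(x+v_j)$ is increasing and concave, so

$$
\mathbb P(\delta_j\ne0)=\mathbb E\frac{c_j^2}{c_j^2+v_j}\le\frac{M_j-v_j}{M_j}.\qquad\square
$$

**Proof of Theorem 1.** The vector $\beta$ is a function of $(a,\epsilon)$, and $(a,\epsilon)$ is generated from $\beta$ by the same random rule under $Q$ and $\pi$. So passing to $(a,\epsilon)$ preserves the divergence. Under $\pi$, the signs are uniform given $a$. The chain rule gives

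$$
\mathrm{KL}(Q\|\pi)=\mathrm{KL}(Q_a\|\pi_a)+\mathcal I(Q)\ge\mathcal I(Q),
$$

where $Q_a$ and $\pi_a$ are the laws of $a$.

To construct the surrogate, draw $a$ from $Q_a$. Run Algorithm 1 on the conditional mean and covariance of $\epsilon$ given $a$, and call the output $w$. Set $\delta_j=w_ja_j$. Given $a$, the vectors $\delta$ and $\beta$ are images of $w$ and $\epsilon$ under the same linear map. By Lemma 1,

$$
\mathbb E(\delta\mid a)=\mathbb E(\beta\mid a),\qquad\mathbb E(\delta\delta'\mid a)\preceq\mathbb E(\beta\beta'\mid a).
$$

Averaging over $a$ shows that $\delta$ is a surrogate.

It remains to bound its size. Work conditionally on $a$, so that $M_j=\mathbb E\epsilon_j^2=1$. Let $u_j=\mathbb E(\epsilon_j\mid\epsilon_1,\ldots,\epsilon_{j-1})$. The vector $B^{-1}(\epsilon-\mathbb E\epsilon)$ has covariance $\operatorname{diag}(v)$, and its $j$th entry is $\epsilon_j$ minus an affine function of the earlier signs. Conditional expectation is the best predictor, so

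$$
v_j\ge\mathbb E(\epsilon_j-u_j)^2=1-\mathbb Eu_j^2.
$$

By Pinsker's inequality, a sign with mean $u$ has entropy at most $\log2-u^2/2$. Lemma 1 and the chain rule for entropy now give

$$
\mathbb E\|w\|_0\le\sum_j\mathbb Eu_j^2\le2\sum_j\{\log2-H(\epsilon_j\mid\epsilon_1,\ldots,\epsilon_{j-1})\}=2\{p\log2-H(\epsilon)\}.
$$

Average over $a$ and use $\|\delta\|_0\le\|w\|_0$. $\square$

**Proof of Corollary 1.** The average has mean $m$ and covariance at most $C/N$. Its size is at most the sum of the $N$ sizes. This proves the first two claims.

An integrable $U\ge0$ satisfies $\mathbb P(U>2\mathbb EU)<1/2$. So some realization has both total size at most $2Ns(Q)$ and $\|T(\bar\delta-m)\|^2\le2V_T/N$. Take $N=\lceil2/\eta\rceil\le3/\eta$ and apply Theorem 1. $\square$

**Proof of Corollary 2.** The output is a surrogate, by averaging the conditional moments over $\phi$. Fix $\phi$. Let $Q_\phi$ be the conditional posterior, with mean $m$ and covariance $C$, and write $D_\phi=\operatorname{diag}(d_j)$. We may assume that $\mathrm{KL}\{Q_\phi\|N(0,D_\phi)\}$ is finite, so that $C$ is nonsingular. Using $1-x\le-\log x$ and $\prod_jv_j=\det C$,

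$$
\sum_j\Big(1-\frac{v_j}{M_j}\Big)\le\sum_j\log M_j-\log\det C\le\sum_j\Big(\frac{M_j}{d_j}-1+\log d_j\Big)-\log\det C.
$$

The right side equals $2\,\mathrm{KL}\{N(m,C)\|N(0,D_\phi)\}$. This is at most $2\,\mathrm{KL}\{Q_\phi\|N(0,D_\phi)\}$, because the Gaussian maximizes entropy for a given covariance. Average over $\phi$ and apply the chain rule. $\square$

**Proof of Lemma 2.** Let $\mathcal C$ be the set of triples $(x,M,t)$, with $M$ symmetric, for which some random vector $\delta$ satisfies

$$
\mathbb E\delta=x,\qquad\mathbb E\delta\delta'\preceq M,\qquad\mathbb E\|\delta\|_0\le t.
$$

Taking mixtures shows that $\mathcal C$ is convex.

The set is also closed. Along a convergent sequence of triples, the corresponding vectors have bounded second moments. They are therefore tight and uniformly integrable, so a subsequence converges in law and the means converge. The two inequalities pass to the limit, because $(w'\delta)^2$ and $\|\delta\|_0$ are nonnegative and lower semicontinuous. Put $M_Q=C+mm'$. Then $s(Q)$ is attained, and $s(Q)\le t$ exactly when $(m,M_Q,t)\in\mathcal C$.

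A surrogate satisfies $\mathbb E\|z-T\delta\|^2\le\mathbb E_Q\|z-T\beta\|^2$, so $s(Q)\le t$ implies (3).

Conversely, suppose $(m,M_Q,t)\notin\mathcal C$. By strict separation, there are $w$, a symmetric $K$, and $c$ such that

$$
\inf_{(x,M,t')\in\mathcal C}\{w'x+\operatorname{tr}(KM)+ct'\}>w'm+\operatorname{tr}(KM_Q)+ct.
$$

Increasing $M$ or $t'$ preserves membership in $\mathcal C$, so $K\succeq0$ and $c\ge0$. Add a small positive multiple of $(I,1)$ to $(K,c)$. This does not decrease the left side, and it preserves the strict inequality. After rescaling, we may thus assume that $K$ is positive definite and $c=1$.

Restricting to deterministic $\delta$ gives

$$
\min_\delta\{w'\delta+\delta'K\delta+\|\delta\|_0\}>\mathbb E_Q(w'\beta+\beta'K\beta)+t.
$$

This violates (3) with $T=K^{1/2}$ and $z=-K^{-1/2}w/2$. $\square$

**Proof of Lemma 3.** Rescaling coordinates does not change supports, so take $D=I$. We first derive the determinantal identities credited in Section 1.

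Let $K=T'T$, and let $P_S$ be the projection onto the columns of $T$ indexed by $S$. Since $\sum_Sx^{|S|}\det K_{SS}=\det(I+xK)$, we may draw $S$ with probability $\det K_{SS}/\det(I+K)$. Differentiating at $x=1$ gives $\mathbb E|S|=\operatorname{tr}\{K(I+K)^{-1}\}$.

The Gram determinant of the columns in $S$ together with $z$ is $\det(K_{SS})\|z-P_Sz\|^2$. The sum of these determinants over $S$ is

$$
\det(I+TT'+zz')-\det(I+TT')=\det(I+K)\,z'(I+TT')^{-1}z.
$$

A minimum is at most an average, so

$$
\min_\delta\{\|z-T\delta\|^2+\|\delta\|_0\}\le z'(I+TT')^{-1}z+\operatorname{tr}\{K(I+K)^{-1}\}. \tag{5}
$$

Both terms on the right are values of ridge problems:

$$
z'(I+TT')^{-1}z=\min_x\{\|z-Tx\|^2+\|x\|^2\},
$$

$$
\operatorname{tr}\{K(I+K)^{-1}\}=\min_G\{\|TG\|_F^2+\|I-G\|_F^2\}.
$$

Choose $x=b$ and $G=\Gamma^{1/2}$, and note that $\|z-Tb\|^2+\|T\Gamma^{1/2}\|_F^2=\mathbb E_Q\|z-T\beta\|^2$. $\square$

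**Proof of Theorem 2.** Given $\phi$, delete the coordinates with zero prior variance. Put $A=XD^{1/2}/\sigma$ and $\theta=D^{-1/2}\beta$. Then $\theta\mid y,\phi\sim N(b,\Gamma)$, where

$$
\Gamma=(I+A'A)^{-1},\qquad b=A'(I+AA')^{-1}y/\sigma,\qquad\operatorname{tr}(I-\Gamma)=p_\phi.
$$

The eigenvalues of $\Gamma$ lie in $(0,1]$, so $\operatorname{tr}\{(I-\Gamma^{1/2})^2\}\le p_\phi$. Apply Lemma 3 given $\phi$, and average over the posterior of $\phi$. The left side of (3) does not involve $\phi$, so

$$
\text{(3) holds with }\ t=\mathbb E(\|b\|^2\mid y)+\bar p. \tag{6}
$$

This step needs no moment assumption on $Q$.

*Part (a).* Condition on $\psi=(\sigma,\Lambda)$ and let $u=\log\tau$. The prior density $g$ of $u$ is such that $e^{\nu u}g(u)$ is nondecreasing. Let $\ell(u)=\log p(y\mid u,\psi)$. Differentiating the Gaussian marginal likelihood gives the evidence identity of MacKay (1992),

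$$
\ell'(u)=\|b\|^2-p_\phi\ge-n.
$$

For $r>0$,

$$
\int e^{\ell(u+r)}g(u)\,du=\int e^{\ell(u)}g(u-r)\,du\le e^{\nu r}\int e^{\ell(u)}g(u)\,du.
$$

By Jensen's inequality, $\mathbb E\{\ell(u+r)-\ell(u)\mid y,\psi\}\le\nu r$. Divide by $r$ and let $r\downarrow0$. The difference quotients are at least $-n$, so Fatou's lemma applies. Averaging over $\psi$ gives

$$
\mathbb E(\|b\|^2\mid y)\le\bar p+\nu. \tag{7}
$$

Combine (6), (7) and Lemma 2.

*Part (b).* Under the model, $b\mid\phi\sim N(0,I-\Gamma)$, so $\mathbb E\|b\|^2=\mathbb Ep_\phi$. Use (6) and Lemma 2.

*Part (c).* The upper bound follows from (b), since (2) gives $k_1(Q)\le4s(Q)$.

For the lower bound, work in the coordinates $\theta$. Define

$$
w_j=\operatorname{sign}(b_j)\min(|b_j|,1),\qquad\rho=\|w\|^2,
$$

and choose $T$ with $T'T=ww'+\operatorname{diag}(w_j^2)$. Since $\Gamma\preceq I$, we have $V_T\le2\rho$.

Let $\delta$ be 1-acceptable, with support $S$ of size $k$, and put $e=b-\delta$. Since $w_jb_j\ge w_j^2$ and $w_j^2\le1$, the Cauchy–Schwarz inequality gives

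$$
\rho-k\le\sum_{j\notin S}w_jb_j=w'e-\sum_{j\in S}w_je_j\le\sqrt{k+1}\,\|Te\|\le\sqrt{2\rho(k+1)}.
$$

Either $k\ge\rho/2$ or $\rho^2/4\le2\rho(k+1)$. In both cases $k\ge\rho/8-1$.

Finally, $b_j\sim N(0,r_j)$ with $0\le r_j\le1$ and $\sum_jr_j=p_\phi$. For $r_j>0$, Cauchy–Schwarz gives

$$
\mathbb Ew_j^2\ge\mathbb E\frac{b_j^2}{1+b_j^2}\ge\frac{(\mathbb Eb_j^2)^2}{\mathbb E\{b_j^2(1+b_j^2)\}}=\frac{r_j}{1+3r_j}\ge\frac{r_j}4.
$$

Hence $\mathbb E\rho\ge p_\phi/4$. $\square$

**Proof of Theorem 3.** In the notation above,

$$
\operatorname{tr}\operatorname{Cov}(X\beta\mid y,\phi)=\sigma^2\operatorname{tr}(A\Gamma A')=\sigma^2p_\phi. \tag{8}
$$

*Part (a).* Use (6) and (7) with $T=X/\sigma$ and $z=\mu/\sigma$. This gives

$$
R(\mu)\le\mathbb E(\|X\beta-\mu\|^2\mid y)+\sigma^2(2\bar p+\nu).
$$

By (8), $\sigma^2\bar p\le\mathbb E(\|X\beta-\mu\|^2\mid y)$.

*Part (b).* Given $\phi$, apply (5) with $T=A$ and $z=A\theta$, where $\theta\sim N(0,I)$. Each term on the right has mean $p_\phi$, so $\mathbb ER(X\beta)\le2\sigma^2\mathbb Ep_\phi$. By (8), every estimator has Bayes risk at least $\sigma^2\mathbb Ep_\phi$.

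*Part (c).* Let $Z$ denote the integral, and suppose first that $\pi$ has bounded support. Define $Q$ by $dQ=Z^{-1}e^{-\|\mu-X\beta\|^2/(2\sigma^2)}d\pi$. Then

$$
-2\log Z=\mathbb E_Q\|\mu-X\beta\|^2/\sigma^2+2\,\mathrm{KL}(Q\|\pi).
$$

By Theorem 1 and (3), this is at least $R(\mu)/\sigma^2$. For general $\pi$, condition it on a ball centered at zero, which preserves sign symmetry, and let the radius grow.

For the upper bound, let $\delta$ attain $R(\mu)$ and let $\pi$ be uniform on its $2^{\|\delta\|_0}$ sign changes. Then

$$
-2\sigma^2\log Z\le\|\mu-X\delta\|^2+(2\log2)\sigma^2\|\delta\|_0\le(2\log2)R(\mu).\qquad\square
$$

**Proof of Corollary 3.** We use a theorem of Leung and Barron (2006), in the form given by Rigollet and Tsybakov (2011, Section 3). For any probability weights $q_S$ on subsets, an exponentially weighted average $\hat\mu$ of the least squares fits $\hat\mu_S$ satisfies, for all $\mu$,

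$$
\mathbb E_\mu\|\hat\mu-\mu\|^2\le\min_S\{\mathbb E_\mu\|\hat\mu_S-\mu\|^2+4\sigma^2\log(1/q_S)\}.
$$

Take $q_S=p^{-|S|}(1+1/p)^{-p}$, so that $\log(1/q_S)\le|S|\log p+1$. The risk is then at most $(1+4\log p)R(\mu)+4\sigma^2$. Apply Theorem 3(a) and (b). $\square$

**Proof of Proposition 1.** For (a) and (b), let $Q$ consist of $p$ independent signs with mean $u\in(0,1)$. This is the posterior under the uniform prior $\pi$ on $\{\pm1\}^p$ when $y\mid\beta\sim N(\beta,I)$ and every $y_j=\operatorname{artanh}u$. Here $\mathcal I(Q)=\mathrm{KL}(Q\|\pi)\le pu^2$, and $\mathcal I(Q)=\tfrac12pu^2\{1+O(u^2)\}$ as $u\to0$.

*Part (a).* For any surrogate, Cauchy–Schwarz gives $u^2\le\mathbb P(\delta_j\ne0)\,\mathbb E\delta_j^2\le\mathbb P(\delta_j\ne0)$. So $s(Q)\ge pu^2$. Let $u\to0$.

*Part (b).* Take $u^2=2\eta$ and $T=I$. An acceptable action of size $k$ satisfies $2\eta(p-k)\le\eta p$, so $k\ge p/2$. Also $\mathcal I(Q)\le2\eta p$.

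*Part (c).* Let $\pi$ be uniform on the rows of a $p\times p$ Hadamard matrix and their negatives. Its coordinates are uncorrelated fair signs, and hence pairwise independent. Let $Q$ be a point mass at one row. Then $C=0$, so every surrogate, and every acceptable action for $T=I$, equals that row.

*Part (d).* Cauchy–Schwarz gives $\mathbb P(\delta_j\ne0)\ge(\mathbb E\delta_j^2)^2/\mathbb E\delta_j^4$. For Gaussian moments this ratio is at least $1/3$.

*Part (e).* Let $X$ have a first row of ones, followed by $p^{-1/2}I_p$, and let $\mu=X\mathbf 1$. The matrix $X'X$ has eigenvalue $\kappa=p+1/p$ on $\mathbf 1$, and its other eigenvalues equal $1/p$. Thus $p_\phi\le2$. The posterior mean of $X\beta$ has squared bias $p\kappa/(1+\kappa)^2\le1$ and total variance at most $p_\phi$. The posterior spread adds a further $p_\phi$, so the posterior risk is at most 5.

For $\delta$ with support $S$ of size $k$,

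$$
\|\mu-X\delta\|^2+k\ge\Big(p-\sum_j\delta_j\Big)^2+\frac1p\sum_{j\in S}(\delta_j-1)^2+k.
$$

If $k>p/4$ or $\sum_j\delta_j<3p/4$, this is at least $\min(p/4,p^2/16)\ge\sqrt p$. Otherwise $\sum_{j\in S}(\delta_j-1)\ge p/2$, and the right side is at least $p/(4k)+k\ge\sqrt p$. $\square$
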